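# Cutoff and entropy contraction for mean-field random-cluster dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanca and Sinclair proved that the Chayes–Machta dynamics on the complete graph mixes in $\Theta(\log n)$ steps for all real $q>1$ and all $\lambda\notin[\lambda_s,\lambda_S]$. Throughout this range we determine the leading constant and prove cutoff. When the giant component governs mixing, we show that the window has order $\sqrt{\log n}$ and the limit profile is Gaussian. We also prove that each step contracts relative entropy by a constant factor. It follows that the heat-bath dynamics mixes in $\Theta(n^2\log n)$ steps, which proves a conjecture of Blanca and Sinclair. The best previous bound was $\tilde O(n^3)$.

## 1. Introduction

Fix $q>1$ and $\lambda>0$, and put
$$p=\lambda/n,\qquad x=\frac{p}{1-p},\qquad a=1/q,\qquad r=1-a .$$
The mean-field random-cluster measure $\mu$ gives a graph on $[n]$ probability proportional to $x^{\#\text{edges}}q^{\#\text{components}}$.

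A step of the **Chayes–Machta (CM) dynamics** $P$ activates each component independently with probability $a$. It then replaces the graph on the $K$ active vertices by a fresh $G(K,p)$. A step of the **heat-bath dynamics** resamples one uniformly chosen edge given all the others. We write $d_n(t)$ for the worst-case total variation distance from $\mu$ at time $t$, and $t_{\rm mix}(\varepsilon)=\min\{t:d_n(t)\le\varepsilon\}$.

Let $g(u)$ be the largest solution $y\ge0$ of $y=u(1-e^{-\lambda y})$, and let $\phi(y)=g(a+ry)$. The thresholds of [BS] are
$$\lambda_s=\sup\{\lambda\le q:\phi(y)<y\text{ for all }y\in(0,1]\},\qquad \lambda_S=q.$$

### Previous results

Blanca and Sinclair [BS] proved that the CM mixing time is $\Theta(\log n)$ for $\lambda\notin[\lambda_s,\lambda_S]$ and $e^{\Omega(\sqrt n)}$ for $\lambda\in(\lambda_s,\lambda_S)$. Gheissari, Lubetzky and Peres [GLP] improved the latter to $e^{\Omega(n)}$. The endpoints are studied in [B, BSZ], and special initial distributions in [BGZ].

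For the related Swendsen–Wang dynamics, which requires integer $q$, the order of the mixing time was found in [LNNP, GŠV]. Blanca and Song [BSo] proved cutoff for that chain when $\lambda>q$, with a bounded window. To my knowledge, neither cutoff nor the leading constant was known for the mean-field CM dynamics.

For the heat-bath dynamics with $\lambda\notin[\lambda_s,\lambda_S]$, [BS] proved $\tilde O(n^4)$ and conjectured $\tilde O(n^2)$. Blanca, Sinclair and Zhang [BSZ] improved the bound to $\tilde O(n^3)$.

### New results

**Throughout, $q>1$ is real, $\lambda\notin[\lambda_s,\lambda_S]$, and $n$ is large.** This is the full range of the fast-mixing theorem of [BS]. The two endpoints are not treated here.

If $\lambda>q$, then $\phi$ has a unique fixed point $\theta\in(0,1)$, and
$$\rho:=\phi'(\theta)=\frac{(q-1)(1-e^{-\lambda\theta})}{q-\lambda(1-\theta)}\in(r,1).$$
If $\lambda<\lambda_s$, put $\theta=0$. Define
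$$\alpha=\frac1{\log(q/(q-1))},\qquad \beta=\begin{cases}\dfrac{q}{2\log(1/\rho)},&\lambda>q,\\[2mm] 0,&\lambda<\lambda_s.\end{cases}$$

**Theorem 1 (cutoff).** For every $\varepsilon\in(0,1)$, the CM dynamics satisfies
$$t_{\rm mix}(\varepsilon)=\max\{\alpha,\beta\}\log n+O_\varepsilon(\sqrt{\log n}).$$
Moreover:

(a) If $\beta<\alpha$, then $\alpha\log n-C_\varepsilon\le t_{\rm mix}(\varepsilon)\le\alpha\log n+C\log\log n$.

(b) If $\beta>\alpha$, then for every $s\in\mathbb R$,
$$d_n\Big(\big\lfloor\beta\log n+s\sqrt{(q-1)\beta\log n}\big\rfloor\Big)\longrightarrow\Phi(-s),$$
where $\Phi$ is the standard normal distribution function.

Case (b) holds whenever $\lambda>q\ge2$, since $\rho>r$. Case (a) holds for $\lambda<\lambda_s$. It also holds for $q<2$ and large $\lambda$, since $\rho\to r$ as $\lambda\to\infty$.

For $X\sim\nu$, let $X^-$ be the inactive subgraph after activation, including its vertex set, and let $\nu^-$ be its law. Write $D$ for relative entropy.

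**Theorem 2 (entropy contraction).** There is $\delta=\delta(q,\lambda)>0$ such that, for every $\nu$,
$$D(\nu P\|\mu)\le D(\nu^-\|\mu^-)\le(1-\delta)D(\nu\|\mu).$$

**Theorem 3 (heat-bath dynamics).** For every $f\ge0$,
$$\delta\,\mathrm{Ent}_\mu f\le\sum_e\mu(\mathrm{Ent}_ef),$$
where $\mathrm{Ent}_e$ is entropy conditional on all edges other than $e$. The heat-bath dynamics has mixing time $\Theta(n^2\log n)$.

The proofs view activation as thinning the point process of components. Thinning contracts entropy relative to a Poisson process by the factor $r$. The error in passing from the Poisson process to $\mu$ is controlled by the component sizes.

The positive constants $c,C$ may change from line to line and never depend on $n$. Put $m=\lceil\log^2n\rceil$. A graph has component sizes $L_1\ge L_2\ge\cdots$ and $I$ isolated vertices. Set
$$R=\sum_{i\ge2}L_i^2,\qquad V=\frac{(L_1-\theta n)^2+R}{n}\le 2n .$$

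## 2. Preliminaries

### 2.1 The drift

The function $g$ vanishes for $u\le1/\lambda$. For $u>1/\lambda$ it is the inverse of $y/(1-e^{-\lambda y})$, which is convex with derivative in $(1/2,1)$. So $g$ is 2-Lipschitz, and on $(1/\lambda,\infty)$ it is smooth and concave with $g'>1$.

If $\lambda>q$, then $\phi$ is increasing and concave, with $\phi(0)>0$ and $\phi(1)<1$. This gives the stated properties of $\theta$ and $\rho$. If $\lambda<\lambda_s$, then $\phi$ vanishes near $0$ and $\phi(y)<y$ on $(0,1]$. In both cases there is $c_*>0$ with
$$|\phi(y)-y|\ge c_*|y-\theta|\qquad(0\le y\le1).\tag{1}$$

Put $\kappa_+=a+r\theta$ and $\kappa_-=a(1-\theta)$. These are the typical active fractions when the largest component is active and inactive, respectively. The fixed-point equation gives
$$\kappa_+e^{-\lambda\kappa_+}=\kappa_-e^{-\lambda\kappa_-}.\tag{2}$$
Hence $\lambda\kappa_-<1<\lambda\kappa_+$ if $\theta>0$. If $\theta=0$, then $\lambda\kappa_\pm=\lambda/q<1$.

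### 2.2 Random graph estimates

We need uniform exponential-moment versions of classical facts.

**Lemma 4.** Fix $\varepsilon>0$. Consider $G(k,p)$ with $k\le n$, and put $\ell=ng(k/n)$. The following hold uniformly in $k$, with constants depending on $\varepsilon$.

1. $\mathbb P(|L_1-\ell|>\varepsilon n\text{ or }L_2>\varepsilon n)\le Ce^{-cn}$.
2. If $k\ge\varepsilon n$, then $\mathbb P(I<cn)\le C/n$.
3. If $|kp-1|\ge\varepsilon$, then $\mathbb E\exp\big(c((L_1-\ell)^2+R)/n\big)\le C$.
4. If $|kp-1|\ge\varepsilon$, then with probability $1-O(1/n)$ we have $L_2\le m$, and also $L_1\le m$ when $\ell=0$.

*Proof.* We use the queue form of Limic's breadth-first walk [L]. Let $k$ customers arrive at independent exponential times of rate $-\log(1-p)$. A single server spends one time unit on each. During a service, each customer yet to arrive does so independently with probability $p$. So the lengths of the busy periods have the joint law of the component sizes.

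Let $Y(t)=\#\{\text{arrivals by time }t\}-t$, and put
$$\psi(t)=k(1-e^{-\lambda t/n})-t,\qquad \Delta=1+\sup_t|Y(t)-\psi(t)|.$$
Since $\sup_t|\mathbb EY(t)-\psi(t)|=O(1)$, the Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbb Ee^{c\Delta^2/n}\le C$. The function $\psi$ is concave and positive exactly on $(0,\ell)$. The server is busy whenever $Y>0$, and a busy period $[s,s']$ has $Y(s')=Y(s-)$.

Call $h$ *admissible* if $\psi>\Delta$ on $[h,\ell-h]$ and $\psi(t+h)<\psi(t)-2\Delta$ for all $t\ge\ell+h$. In that case $[h,\ell-h]$, if nonempty, lies in one busy period. Also, every busy period meets $[\ell+h,\infty)$ in length at most $h$. Hence
$$|L_1-\ell|\le2h,\qquad L_2\le4h.$$
The busy periods starting before $\ell$, apart from the one just identified, have total length at most $4h$.

We have $\psi(t)\ge ct(\ell-t)/n$ on $[0,\ell]$ and $\psi'\le e^{-\lambda h/n}-1$ on $[\ell+h,\infty)$. So $h=\varepsilon n/4$ is admissible when $\Delta\le cn$. This proves part 1. Part 2 follows from $\mathbb EI\ge cn$ and $\operatorname{Var}I\le Cn$.

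Now assume $|kp-1|\ge\varepsilon$. Then $\ell=0$ or $\ell\ge cn$, and $\psi'(\ell)=(k-\ell)p-1\le-2c_1$ for some $c_1>0$. So $h=C\Delta$ is admissible.

Call a busy period *late* if at most $(1-c_1)/p$ customers have yet to arrive when it starts. If $\Delta\le c_1/p$, every busy period starting after $\ell$ is late. Otherwise $R\le n^2\le C\Delta^2$. In both cases
$$(L_1-\ell)^2+R\le C\Delta^2+\sum_{\rm late}L^2.$$
Given the past, a late length $L\le n$ is dominated by the total progeny of a binomial branching process of mean at most $1-c_1$. It therefore has a uniform exponential tail, and
$$\mathbb E[e^{cL^2/n}\mid\text{past}]\le1+\tfrac cn\mathbb E[L^2e^{cL}\mid\text{past}]\le1+C/n.$$
There are at most $n$ busy periods, so Cauchy–Schwarz gives part 3.

Finally, the expected number of components of size $j$ is at most
$$\binom kj j^{j-2}p^{j-1}(1-p)^{j(k-j)}\le p^{-1}\big(kp\,e^{1-kp+jp}\big)^j.$$
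This is at most $Cne^{-cj}$ for $j\le c'n$. Together with part 1, this gives part 4. ∎

### 2.3 Thinning

Identify an unlabelled graph with the vector $\eta=(\eta_H)$ counting its components of each isomorphism type $H$. Only types with at most $n$ vertices are used. Let $|\eta|$ be the number of vertices, and set
$$w_H=\frac{x^{e(H)}}{|\mathrm{Aut}H|},\qquad W_s(\eta)=\prod_H\frac{(sw_H)^{\eta_H}}{\eta_H!},\qquad Z_k(s)=\sum_{|\eta|=k}W_s(\eta).$$
Counting labellings gives $\mu(\eta)=W_q(\eta)/Z_n(q)$. Likewise $G(k,p)$ has law $W_1/Z_k$, where
$$Z_k:=Z_k(1)=(1+x)^{\binom k2}/k!.$$

Activation splits $\eta$ into an inactive part $\eta^-$ and an active part $\eta^+$, with $K=|\eta^+|$. Under $\mu$ this pair has law $W_{q-1}(\eta^-)W_1(\eta^+)/Z_n(q)$. So, given $\eta^-$, the active part is $G(K,p)$, as observed in [BGJ].

For a random $\eta$ with probability mass function $\nu$, define $F_s(\eta)=\mathbb E\log(\nu(\eta)/W_s(\eta))$. When $|\eta|=n$, let $D(\eta)$ and $D(\eta^-)$ be the entropies of the laws of $\eta$ and $\eta^-$ relative to their laws under $\mu$. Then
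$$\begin{aligned}D(\eta)&=F_q(\eta)+\log Z_n(q),\\ D(\eta^-)&=F_{q-1}(\eta^-)+\log Z_n(q)-\mathbb E\log Z_K.\end{aligned}\tag{3}$$

The first inequality below is the known entropy contraction under thinning (cf. [Y]). We include a proof by the argument for Han's inequality.

**Lemma 5.** For every finitely supported random $\eta$,
$$F_{q-1}(\eta^-)\le rF_q(\eta).\tag{4}$$
This holds for any finite set of types and any positive weights. For the graph weights above, if $|\eta|=n$ almost surely, then
$$F_{q-1}(\eta^-)\le rF_q(\eta)-\tfrac r2\,\mathbb E\log(1+I)+C.\tag{5}$$

*Proof.* Let $\pi_s$ be the product of Poisson laws with means $sw_H$. We first show that, for every law of $\eta$,
$$D(\mathrm{law}(\eta^-)\|\pi_{rq})\le rD(\mathrm{law}(\eta)\|\pi_q).\tag{6}$$
Suppose $r=i/j$. Assign the components independently and uniformly to $j$ pieces. The joint law of the pieces has entropy $D(\mathrm{law}(\eta)\|\pi_q)$ relative to $\pi_{q/j}^{\otimes j}$. The chain rule writes this as a sum of $j$ terms, which are nondecreasing by exchangeability and convexity. So the first $i$ terms contribute at most a fraction $i/j$, which gives (6). Lower semicontinuity extends (6) to real $r$.

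Since $F_s(\eta)=D(\mathrm{law}(\eta)\|\pi_s)-s\sum_Hw_H$ and $rq=q-1$, we get (4).

For (5), write $\eta=(I,\zeta)$, where $\zeta$ consists of the components of size at least two. As $\zeta$ determines $I$,
$$F_q(\eta)=F_q(\zeta)+\mathbb E\log(I!/q^I).$$
The Shannon entropy of $I^-$ given $\zeta^-$ is at least its entropy given $(\zeta^-,I)$. Under the latter conditioning, $I^-$ is $\mathrm{Bin}(I,r)$. Substituting the binomial probabilities and applying (4) to $\zeta$ gives
$$\begin{aligned}F_{q-1}(\eta^-)&\le F_{q-1}(\zeta^-)+\mathbb E\big[\log(I!/q^I)-\log(I^+!)\big]\\&\le rF_q(\eta)+\mathbb E\big[a\log(I!/q^I)-\log(I^+!)\big].\end{aligned}$$
By Jensen's inequality, $\mathbb E[\log(I^+!)\mid I]\ge\log\Gamma(aI+1)$. Now use $\log\Gamma(y+1)=y\log y-y+\frac12\log(1+y)+O(1)$ for $y\ge0$. ∎

Applying (6) to densities $1+\varepsilon f$ and letting $\varepsilon\to0$ gives a variance inequality. For a Poisson process $\zeta$ and bounded $f$,
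$$\operatorname{Var}\mathbb E[f(\zeta)\mid\zeta^-]\le r\operatorname{Var}f(\zeta).\tag{7}$$

## 3. Entropy contraction

Graphs are unlabelled until §3.5.

### 3.1 Atypical component sizes force a loss of entropy

**Lemma 6.** For every random $\eta$ with $|\eta|=n$,
$$\mathbb E\Big[V+\log\frac n{1+I}\Big]\le C\big(1+D(\eta)-D(\eta^-)\big).$$
In particular, $\mathbb E_\mu V\le C$.

*Proof.* Choose $\varepsilon_0>0$ with $|\kappa_+-1/\lambda|>2\varepsilon_0$. Then choose $\varepsilon>0$ with $2\sqrt\varepsilon\le\varepsilon_0$ and $\varepsilon+4\sqrt\varepsilon<c_*\varepsilon_0$. Call a graph on $k$ vertices *bad* if the event in Lemma 4(1) holds. Define
$$U=n\mathbf 1_{\rm bad}+\frac{(L_1-ng(k/n))^2+R}{n}\mathbf 1_{\{|k/n-\kappa_+|\le2\varepsilon_0\}}+(\log n)\mathbf 1_{\{k\ge an/2,\ I<c_2n\}}.$$
For small $c_2$ and $c$, Lemma 4 and Hölder's inequality give $\mathbb Ee^{cU(G(k,p))}\le C$ for all $k\le n$.

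By the chain rule, $D(\eta)-D(\eta^-)$ is the average entropy of the law of $\eta^+$ given $\eta^-$, relative to $G(K,p)$. The Gibbs variational inequality therefore gives
$$\mathbb EU(\eta^+)\le C\big(1+D(\eta)-D(\eta^-)\big).$$
It remains to bound $\mathbb E[U(\eta^+)\mid\eta]$ from below. Fix $\eta$. From now on $L_i,R,I,V$ refer to $\eta$.

We have $\mathbb P(K\ge an/2)\ge a/2$ and $I(\eta^+)\le I$. So the last term of $U$ gives
$$\log\frac n{1+I}\le C+C\,\mathbb E[U(\eta^+)\mid\eta].$$

We now show $\mathbb E[U(\eta^+)\mid\eta]\ge cV$. Let $\mathcal E$ be the event that the largest component is active and $|K-an-rL_1|\le2\sqrt R$. The active mass of the other components has variance at most $R/4$. Also $L_i\le\sqrt R$ for $i\ge2$. Chebyshev's inequality gives
$$\mathbb P(\mathcal E)\ge\tfrac34a,\qquad\mathbb P(\mathcal E,\text{ component }i\text{ active})\ge\tfrac34a^2\quad(i\ge2).\tag{8}$$
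On $\mathcal E$ we have $L_1(\eta^+)=L_1$, and (1) gives
$$|L_1-ng(K/n)|\ge c_*|L_1-\theta n|-4\sqrt R.\tag{9}$$
There are three cases.

* If $L_2>\varepsilon n$, then $\eta^+$ is bad with probability at least $a^2$. This suffices because $V\le2n$.
* If $L_2\le\varepsilon n$ and $|L_1-\theta n|>\varepsilon_0n$, then $R\le\varepsilon n^2$. By (9), $\eta^+$ is bad on $\mathcal E$.
* Otherwise $|K/n-\kappa_+|\le2\varepsilon_0$ on $\mathcal E$. By (8), the middle term of $U$ has expectation at least $cR/n$. By (9), its expectation is also at least $(c(L_1-\theta n)^2-CR)/n$. A convex combination of these bounds is at least $cV$. ∎

### 3.2 The partition function

Put $z=n\kappa_-e^{-\lambda\kappa_-}$. Uniformly for $0\le k\le n$, Stirling's formula gives
$$\log(z^kZ_k)=nJ(k/n)-\tfrac12\log(1+k)+O(1),\tag{10}$$
where $J(u)=\lambda u^2/2-u\log u+u+u\log(z/n)$. By (2), $J'(\kappa_\pm)=0$. Writing $J_\pm=J(\kappa_\pm)$, we get
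$$|J(u)-J_\pm|\le C(u-\kappa_\pm)^2\ \text{ on }[0,1],\qquad J_-=\kappa_--\lambda\kappa_-^2/2.\tag{11}$$

Let $h_j=z^j\sum_{|H|=j}w_H$. Cayley's formula gives
$$j^{j-2}x^{j-1}z^j/j!\ \le\ h_j\ \le\ (1+x)^{j^2}j^{j-2}x^{j-1}z^j/j!.\tag{12}$$
For $y\in(0,1)$ we have the classical identities
$$\sum_{j\ge1}\frac{j^{j-1}}{j!}(ye^{-y})^j=y,\qquad\sum_{j\ge1}\frac{j^{j-2}}{j!}(ye^{-y})^j=y-\frac{y^2}2,$$
and both series converge geometrically. Taking $y=\lambda\kappa_-$ yields
$$\sum_{j\le m}h_j=nJ_-+O(1),\qquad\sum_{j\le m}jh_j=n\kappa_-+O(1),\qquad\sum_{j\le m}j^2h_j=O(n).\tag{13}$$

If $\theta>0$, let $\Omega_A$ be the set of $n$-vertex graphs with one component $G_0$ of size within $A\sqrt n$ of $\theta n$ and all other components of size at most $m$. If $\theta=0$, let $\Omega_A=\{L_1\le m\}$ and take $G_0$ to be empty.

Suppose $V\le A^2$ and $\eta\notin\Omega_A$. By (8), with probability at least $3a^2/4$ we have $|K-\kappa_+n|\le3A\sqrt n$ and $\eta^+$ violates the conclusion of Lemma 4(4). Under $\mu$ this last event has probability $O(1/n)$. Since $\mathbb E_\mu V\le C$,
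$$\mu(\Omega_A)\ge1-C/A^2-o(1).\tag{14}$$

Write $\eta\in\Omega_A$ as $(G_0,\zeta,I)$, where $\zeta$ consists of the components of sizes $2,\dots,m$. Define a law $Q$ under which $G_0$ and $\zeta$ are independent, as follows.

* The process $\zeta$ is Poisson with intensities $qw_Hz^{|H|}$.
* If $\theta>0$, then $G_0$ equals $H$ with probability $qw_Hz^{|H|}/B_A$ for $H$ in the size window, where $B_A$ is the normalizing constant. If $\theta=0$, set $B_A=1$.

Let $\pi$ be the Poisson mass function with mean $qz$. On $\Omega_A$,
$$z^nW_q(\eta)=B_A\exp\Big(q\sum_{j\le m}h_j\Big)Q(G_0,\zeta)\,\pi(I),\qquad I=n-|G_0|-|\zeta|.\tag{15}$$
By (13) and $\theta+q\kappa_-=1$, the variable $(I-qz)/\sqrt n$ is tight under $Q$. So $\sqrt n\,\pi(I)$ is bounded above, and is bounded away from zero in $Q$-probability. Therefore
$$Q\text{ and }\mu(\cdot\mid\Omega_A)\text{ are mutually contiguous.}\tag{16}$$

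**Lemma 7.** For every $\eta$ with $|\eta|=n$,
$$a\log Z_n(q)-\mathbb E[\log Z_K\mid\eta]\le\tfrac r2\log n+C(1+V).$$

*Proof.* Fix $A$ with $\mu(\Omega_A)\ge1/2$. We claim that $B_A\le Ce^{n(J_+-J_-)}$. This is trivial if $\theta=0$.

If $\theta>0$, consider a Poisson process with intensities $w_Hz^{|H|}$ on the types of size at most $m$. By (13), its total size is within $C\sqrt n$ of $\kappa_-n$ with probability at least $1/2$. Adjoin a component from the size window and sum the weights. By (10) and (11),
$$\frac{B_A}{2q}\exp\Big(\sum_{j\le m}h_j\Big)\le\sum_{|k-\kappa_+n|\le(A+C)\sqrt n}z^kZ_k\le Ce^{nJ_+}.$$
This proves the claim. Summing (15) and using $\pi\le C/\sqrt n$ now gives
$$\log(z^nZ_n(q))\le n(J_++(q-1)J_-)-\tfrac12\log n+C.\tag{17}$$

Let the sign $\pm$ record whether the largest component is active. Given this sign, $K-\kappa_\pm n$ has mean $r(L_1-\theta n)$ or $-a(L_1-\theta n)$, and variance at most $R$. Hence
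$$\mathbb E[(K-\kappa_\pm n)^2\mid\eta]\le nV.\tag{18}$$
By (10) and (11),
$$\mathbb E[\log(z^KZ_K)\mid\eta]\ge n(aJ_++rJ_-)-\tfrac12\log n-C(1+V).$$
Subtract this from $a$ times (17). The powers of $z$ cancel because $\mathbb E[K\mid\eta]=an$. ∎

Combining (3), (5), Lemma 7 and Lemma 6 gives
$$\begin{aligned}D(\eta^-)&\le rD(\eta)+C\,\mathbb E[1+V]+\frac r2\mathbb E\log\frac n{1+I}\\&\le rD(\eta)+C\big(1+D(\eta)-D(\eta^-)\big).\end{aligned}$$
Rearranging, we obtain constants $b\in(1,2]$ and $C$ such that, for every law of $\eta$,
$$b\,D(\eta^-)\le D(\eta)+C.\tag{19}$$
The next two subsections remove the additive constant.

### 3.3 A spectral gap

Let $\Pi f(\eta)=\mathbb E[f(\eta^-)\mid\eta]$.

**Lemma 8.** There is $\gamma>0$ such that, under $\mu$, $\operatorname{Var}(\Pi f)\le(1-\gamma)\operatorname{Var}f$ for all $f$.

*Proof.* The unlabelled CM kernel is $\Pi\Pi^*$. By Cheeger's inequality it suffices to bound its conductance from below.

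Let $\nu=\mu(\cdot\mid S)$ and $s=\mu(S)$. Data processing and (19) give
$$(\nu P)(S)\log(1/s)-\log2\le D(\nu P\|\mu)\le b^{-1}\log(1/s)+C.$$
So there is $s_0>0$ such that every set with $\mu(S)\le s_0$ has conductance at least $c$.

Suppose that, along a subsequence, sets $S$ with $s_0\le\mu(S)\le1/2$ have conductance tending to zero. Put $f=\mathbf 1_S$ and $\bar f=\mathbb E_\mu[f\mid\eta^-]$, both extended by zero where undefined. The stationary flow out of $S$ equals $\mathbb E_\mu(f(\eta)-\bar f(\eta^-))^2$, so this quantity tends to zero.

By (14), fix $A$ with $\mu(\Omega_A)\ge1-s_0/2$. Use (16), and condition on $G_0$ being active if $\theta>0$. We find that, under $Q$,
$$f(G_0,\zeta)-\bar f(\zeta^-,I^-)\to0\quad\text{in probability},$$
where $I^-$ is conditionally $\mathrm{Bin}(I,r)$.

Let $I^*$ be independent and uniform on the integers within $\sqrt n$ of $rqz$. On $\{|I-qz|\le M\sqrt n\}$, the binomial law gives each such integer probability at least $c_M/\sqrt n$. By tightness, $f(G_0,\zeta)-\bar f(\zeta^-,I^*)\to0$ in probability as well. Hence $\mathbb E_Q\operatorname{Var}(f\mid\zeta^-)\to0$.

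Since $G_0$ is independent of $\zeta$, (7) gives
$$a\operatorname{Var}_Qf\le\mathbb E_Q\operatorname{Var}(f\mid\zeta^-)\to0.$$
By (16), $\min\{\mu(S\mid\Omega_A),\mu(S^c\mid\Omega_A)\}\to0$. But both probabilities are at least $s_0/2$, a contradiction. ∎

### 3.4 Removing the additive constant

The next lemma plays the role that Rothaus's lemma plays for defective logarithmic Sobolev inequalities.

**Lemma 9.** There is $\varepsilon>0$ such that $(1+\varepsilon)D(\eta^-)\le D(\eta)$ for every law of $\eta$.

*Proof.* All expectations are under $\mu$. By the Gibbs variational principle, (19) implies
$$\mathbb Ee^{b\Pi f}\le C(\mathbb Ee^f)^b\quad\text{for all }f.\tag{20}$$
By the same principle, it suffices to prove $\mathbb Ee^{(1+\varepsilon)\Pi f}\le1$ whenever $\mathbb Ee^f=1$. For such a nonconstant $f$, put
$$u=e^{\Pi f},\qquad w=(\Pi e^{f/2})^2,\qquad v=\mathbb E(e^{f/2}-1)^2\in(0,2].$$
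Note that $\operatorname{Var}e^{f/2}=1-(1-v/2)^2\ge v/2$. Jensen's inequality and Lemma 8 give
$$u\le w,\qquad\mathbb Ew\le1-\gamma v/2,\qquad\mathbb E(\sqrt w-1)^2\le v.\tag{21}$$

We claim that
$$\mathbb E[u^b;u>8]\le Cv.\tag{22}$$
Let $S=\{e^f>4\}$, so that $\mathbb E[e^f;S]\le4v$. Put $y=\Pi\mathbf 1_S$ and $u_1=e^{\Pi(f\mathbf 1_S)}\ge1$. Since $u\le4u_1$, we have $u^b\le32(u_1^b-1)$ on $\{u>8\}$. So it suffices to show $\mathbb E(u_1^b-1)\le Cv$.

On $\{by<1\}$, Jensen's inequality gives $u_1^b\le1-by+b\Pi(e^f\mathbf 1_S)$. This region contributes at most $4bv$.

On $\{by\ge1\}$, we have $u_1^b\le(v/2)e^{b\Pi f_1}$, where $f_1=(f-\log(v/2))\mathbf 1_S$. Since $\mathbb Ee^{f_1}\le9$, this region contributes at most $Cv$ by (20). This proves (22).

For $0<\varepsilon\le b-1$ we have, pointwise,
$$u^{1+\varepsilon}\le w+\varepsilon(w-1)+C\varepsilon\big[(\sqrt w-1)^2+u^b\mathbf 1_{\{u>8\}}\big].$$
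For $w\le8$ this follows from $w^{1+\varepsilon}\le w+\varepsilon w(w-1)$. For $w>8$ it follows from $u^{1+\varepsilon}\le u+\frac{\varepsilon}{b-1}u^b$, which holds by convexity in the exponent.

Taking expectations and using (21) and (22) gives $\mathbb Eu^{1+\varepsilon}\le1-\gamma v/2+C\varepsilon v$. This is at most $1$ for a small constant $\varepsilon$. ∎

### 3.5 Proof of Theorem 2

We use the following inequality of Caputo and Salez [CS, Theorem 4], which is equivalent to [BCLM, Proposition 21].

> Let $\sigma$ be a uniform permutation of $[n]$. Let $S\subseteq[n]$ be an independent random set with $\mathbb P(i,j\in S)\ge\kappa$ for all $i\ne j$. Then, for all $f\ge0$,
> $$\sum_A\mathbb P(S=A)\,\mathrm{Ent}\big(\mathbb E[f\mid\sigma|_{A^c}]\big)\le(1-\kappa)\mathrm{Ent}f.$$

Let $\nu$ be a law on labelled graphs, and let $\bar\nu$ be its average over all relabellings. Since $\mu$ is invariant and activation commutes with relabelling,
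$$D(\nu\|\mu)=D(\nu\|\bar\nu)+D(\eta),\qquad D(\nu^-\|\mu^-)=D(\nu^-\|\bar\nu^-)+D(\eta^-).$$
By Lemma 9, it suffices to show $D(\nu^-\|\bar\nu^-)\le(1-a^2)D(\nu\|\bar\nu)$.

By joint convexity we may assume that $\nu$ is supported on the relabellings of one graph $G$. Write $X=\sigma(G)$, where $\sigma$ has density $f(\sigma)=(\nu/\bar\nu)(\sigma(G))$. Then $\mathrm{Ent}f=D(\nu\|\bar\nu)$.

Let $S$ be the active set in an independent activation of $G$. Each pair of vertices lies in $S$ with probability at least $a^2$. The graph $X^-=\sigma(G[S^c])$ is a function of $(S,\sigma|_{S^c})$. Data processing and the quoted inequality give the required bound. The first inequality in Theorem 2 is also data processing. ∎

### 3.6 Proof of Theorem 3

We argue in the joint space, as in the spin/edge factorizations of [BCPSV]. Let $f=\nu/\mu$ and $X\sim\mu$. Given $X^-$, the edges inside the active set are independent and all others are determined. By Theorem 2, tensorization for product measures, and the fact that further conditioning reduces expected entropy,
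$$\delta\,\mathrm{Ent}_\mu f\le\mathbb E\,\mathrm{Ent}(f\mid X^-)\le\sum_e\mathbb E\,\mathrm{Ent}(f\mid X^-,X_{e^c})\le\sum_e\mu(\mathrm{Ent}_ef).$$
By convexity, one heat-bath step contracts relative entropy by the factor $1-\delta/\binom n2$. The initial relative entropy is $O(n^2\log n)$. Pinsker's inequality gives $t_{\rm mix}(\varepsilon)\le Cn^2\log(n/\varepsilon)$.

For the lower bound, start from the complete graph and run $\lfloor\frac12\binom n2\log n\rfloor$ steps. The number of edges never updated has mean of order $n^{3/2}$ and variance at most its mean. Under $\mu$ each edge has conditional probability at most $p$, so the expected number of edges is $O(n)$. The total variation distance therefore tends to $1$. ∎

## 4. Cutoff

Fix an arbitrary initial graph $X_0$ and an integer $T$ with
$$\alpha(\log n+3\log\log n)\le T\le2\max\{\alpha,\beta\}\log n.$$
In particular $nr^T\le\log^{-3}n$. All estimates below are uniform in $X_0$ and $T$, and "w.h.p." means with probability $1-o(1)$.

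Colour each vertex $v$ by its first activation time $\tau(v)$. These times are constant on the components of $X_0$ and are independent geometric variables across components. They can be sampled in advance, independently of all other randomness.

Let $o_t=\#\{v:\tau(v)>t\}$. Since $\mathbb Eo_t=nr^t$, Markov's inequality shows that w.h.p.
$$o_t\le nr^t\log^2n\quad\text{for all }t\le T.\tag{23}$$
In particular $o_T=0$, so there are at most $T$ colours.

Let $\mathbf n=(n_j)$ list the sizes of the nonempty colour classes, and put $\|\mathbf y\|^2=\sum_jy_j^2/n_j$. Let $\mathbf L_i$ be the vector of colour counts of the $i$th largest component, with ties broken by vertex labels. Define
$$V^*=\|\mathbf L_1-\theta\mathbf n\|^2+\sum_{i\ge2}\|\mathbf L_i\|^2.$$
By Cauchy–Schwarz, $V\le V^*$. Tracking counts relative to a fixed vertex partition is a standard mean-field device [LNNP, BSo].

### 4.1 A sufficient condition for mixing

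**Proposition 10.** For $B\ge1$ and every integer $k\ge C\log(B\log n)$,
$$\|P^{T+k}(X_0,\cdot)-\mu\|_{\rm TV}\le\mathbb P\Big(\max_{t\le T}r^{T-t}V^*(X_t)>B\Big)+o(1).$$

*Proof.* Condition on a colouring $\tau$ satisfying (23).

**Step 1: coloured weights.** The identities (3) and inequality (4) apply to coloured types, using colour-preserving automorphisms in $w_H$. For a colour vector $\mathbf k$ with sum $|\mathbf k|$, the partition function is
$$Z_{\mathbf k}(s)=M(\mathbf k)Z_{|\mathbf k|}(s),\qquad M(\mathbf k)=|\mathbf k|!\Big/\prod_jk_j!.$$
Adding one vertex multiplies the labelled partition function by a factor between $s$ and $s(1+x)^n$. Hence it changes $\log Z_{\mathbf k}(s)$ by $O(\log n)$ for $s\in\{1,q\}$.

For a graph $X$, let $\mathbf K^*$ be the colour vector of the active set when all components receive fresh activation coins. Define
$$\Psi(X)=a\log Z_{\mathbf n}(q)-\mathbb E[\log Z_{\mathbf K^*}\mid X].$$
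We claim that
$$\Psi\le C(V^*+\log^2n).\tag{24}$$
For every $\kappa>0$,
$$\sum_jk_j\log\frac{k_jn}{|\mathbf k|n_j}\le\sum_j\Big(k_j\log\frac{k_j}{\kappa n_j}-k_j+\kappa n_j\Big)\le\frac{\|\mathbf k-\kappa\mathbf n\|^2}{\kappa}.$$
The standard entropy bounds on multinomial coefficients therefore give
$$\log M(\mathbf k)\ge\sum_jk_j\log\frac n{n_j}-\frac{\|\mathbf k-\kappa\mathbf n\|^2}{\kappa}-T\log(n+1),$$
and also $\log M(\mathbf n)\le\sum_jn_j\log(n/n_j)$.

Take $\mathbf k=\mathbf K^*$ and $\kappa=\kappa_\pm$. We have $\mathbb E\mathbf K^*=a\mathbf n$ and, as in (18), $\mathbb E\|\mathbf K^*-\kappa_\pm\mathbf n\|^2\le V^*$. Hence
$$a\log M(\mathbf n)-\mathbb E\log M(\mathbf K^*)\le C(V^*+\log^2n).$$
Adding Lemma 7 proves (24).

**Step 2: one step of the chain.** The set $U_t=\{v:\tau(v)\le t\}$ is a union of components of $X_t$. Let $\mathbf n^t$ be its colour vector, and let $\eta_t$ be the coloured isomorphism class of $X_t[U_t]$. Let $\mu_t$ be the random-cluster law of this class, on $U_t$ with the same $p$ and $q$. Outside $U_t$ the graph equals $X_0$, so $\Psi(X_t)$ is a function of $\eta_t$.

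To obtain $\eta_{t+1}$, we thin $\eta_t$ and then percolate on the rest of $U_{t+1}$. Let $\mathbf K$ be the colour vector of the percolated set. The percolation kernel maps $\mu_{t+1}^-$ to $\mu_{t+1}$. Write $D_t=D(\mathrm{law}(\eta_t)\|\mu_t)$. For any law of $\eta_t$, data processing, (3) and (4) give
$$D_{t+1}\le rD_t-r\log Z_{\mathbf n^t}(q)+\log Z_{\mathbf n^{t+1}}(q)-\mathbb E\log Z_{\mathbf K}.$$
The vectors $\mathbf n^t$ and $\mathbf n^{t+1}$ differ from $\mathbf n$ by at most $o_t$ vertices. The same is true of $\mathbf K$ and $\mathbf K^*$ if they use the same coins inside $U_t$. Therefore
$$D_{t+1}\le rD_t+\mathbb E\Psi(X_t)+Co_t\log n.\tag{25}$$

**Step 3: discarding bad trajectories.** Put $B'=C(B+\log^2n)$, with $C$ as in (24). Let $\mathcal G_t$ be the event that $\Psi(X_s)\le B'r^{s-T}$ for all $s\le t$. Define
$$e_t=\mathbb P(\mathcal G_t)\,D\big(\mathrm{law}(\eta_t\mid\mathcal G_t)\,\|\,\mu_t\big),$$
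with $e_t=0$ if $\mathbb P(\mathcal G_t)=0$. Note that $e_0=0$.

For any mixture $\nu=s\nu_1+(1-s)\nu_2$ and any reference law $\pi$, we have $sD(\nu_1\|\pi)\le D(\nu\|\pi)+\log2$. Apply (25) conditionally on $\mathcal G_t$, and then this inequality. Using (23),
$$e_{t+1}\le re_t+B'r^{t-T}+Cnr^t\log^3n+\log2\le re_t+CB'r^{t-T}.$$
Thus $e_T\le CTB'$.

The process $(X_t[U_t])_{t\le T}$ has a law invariant under colour-preserving permutations, and $\mathcal G_T$ is an invariant event. Also $U_T=[n]$. So, given $\mathcal G_T$, the labelled graph $X_T$ has the same relative entropy as $\eta_T$.

After time $T$ the conditioning has no effect on the transitions. Theorem 2 and Pinsker's inequality bound the distance at time $T+k$ by
$$\mathbb P(\mathcal G_T^c)+\sqrt{CTB'(1-\delta)^k}.$$
The second term is $o(1)$. Now use (24) and average over $\tau$. ∎

### 4.2 The trajectory

Let $N_t$ count the steps up to time $t$ in which the largest component is activated. Without conditioning on $\tau$, its increments are independent Bernoulli$(a)$ variables. Put $\Lambda=0$ if $\theta=0$, and otherwise
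$$\Lambda=\max_{0\le s\le t\le T}n\,r^{T-(t-s)}\rho^{2(N_t-N_s)}.$$

**Proposition 11.** W.h.p., $\ \max_{t\le T}r^{T-t}V^*(X_t)\le(\log n)^C(1+\Lambda)$.

*Proof.* Write $\lesssim$ for inequality up to a factor $(\log n)^C$, and put $\omega_t=1+\sqrt{nr^t}$.

**Step 1: burn-in.** Suppose $X_0$ has $s_j$ components of size $j$. The $\mu$-probability of these sizes is
$$\frac1{z^nZ_n(q)}\prod_j\frac{(qh_j)^{s_j}}{s_j!}\ge e^{-Cn}.$$
Here we used (17), $s_j!\le n^{s_j}$, and the bound $h_j\ge ne^{-Cj}$ from (12).

The component sizes form a Markov chain. To compute $\mathbb EV(X_t)$ we may therefore start from $\mu$ conditioned on these sizes, a law with relative entropy at most $Cn$. Theorem 2 and Lemma 6 give
$$\mathbb EV(X_t)\le C(1+n(1-\delta)^t).$$
This is at most $n/\log^4n$ for $t\ge t_0:=\lceil C\log\log n\rceil$. By Markov's inequality, (18) and a union bound, w.h.p.
$$V(X_t)\le n/\log^2n,\qquad|K/n-\kappa_\pm|\le1/\log n\qquad(t_0\le t\le T),\tag{26}$$
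where $K$ is the active mass in step $t+1$.

By Lemma 4, w.h.p. every component created in these steps has size at most $m$, with one exception. If $\theta>0$ and the largest component (the *giant*) is active, it is replaced by a new giant whose size is within $\sqrt n\log n$ of $ng(K/n)$.

For $t\le t_0$ we simply use $V^*\le2n\lesssim\omega_t^2$.

**Step 2: components other than the giant.** Call such a component *old* if it has survived since time $t_0$, and *young* otherwise. The total size $O_t$ of the old components has mean at most $nr^{t-t_0}$. So w.h.p. $O_t\lesssim\omega_t^2$ for all $t\in[t_0,T]$.

A vertex set with colour vector $\mathbf y$ has $\|\mathbf y\|^2\le|\mathbf y|$. Young components have size at most $m$. Hence
$$\sum_{\rm old}\|\mathbf L_i\|^2\le O_t,\qquad\sum_{\rm young}\|\mathbf L_i\|^2\le mT.\tag{27}$$
If $\theta=0$, this gives $V^*(X_t)\lesssim\omega_t^2$, which proves the proposition.

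**Step 3: the giant.** Assume $\theta>0$. Let $y_t=(L_1(X_t)-\theta n)/\sqrt n$. Let $\mathbf v_t$ be the part of $\mathbf L_1(X_t)$ orthogonal to $\mathbf n$, for the inner product of $\|\cdot\|$. Then
$$\|\mathbf L_1(X_t)-\theta\mathbf n\|^2=y_t^2+\|\mathbf v_t\|^2.$$
Neither term changes when the giant is inactive. When it is active, write
$$\mathbf K=a\mathbf n+r\mathbf L_1(X_t)+\boldsymbol\xi,\qquad\mathbf L_1(X_{t+1})=\frac{L_1(X_{t+1})}K\mathbf K+\boldsymbol\xi',$$
where $\boldsymbol\xi=\sum_{i\ge2}(\mathbf 1_{\{i\text{ active}\}}-a)\mathbf L_i$.

The old components contribute norm at most $\sqrt{O_t}$ to $\boldsymbol\xi$, whatever their coins. The coins of young components are independent of $\tau$ and of the past. By (27), their contribution has conditional second moment at most $mT$.

Given $\tau$, the active set and the size of the new giant, the vertex set of the new giant is a uniform subset of the active set. A hypergeometric variance is at most the mean, so $\mathbb E\|\boldsymbol\xi'\|^2\le T$. Thus w.h.p. $\|\boldsymbol\xi\|+\|\boldsymbol\xi'\|\lesssim\omega_t$ at all these steps.

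We now use (26), Taylor's theorem for $\phi$, the Lipschitz property of $g$, and $r<\rho$. At each step where the giant is active,
$$\begin{aligned}|y_{t+1}|&\le\rho\Big(1+\frac C{\log n}\Big)|y_t|+2\|\boldsymbol\xi\|+\log n,\\ \|\mathbf v_{t+1}\|&\le\rho\|\mathbf v_t\|+\|\boldsymbol\xi\|+\|\boldsymbol\xi'\|.\end{aligned}$$
Iterate from time $t_0$, noting that $(1+C/\log n)^T=O(1)$. Together with (27), this gives
$$V^*(X_t)\lesssim\max_{s\le t}\rho^{2(N_t-N_s)}\omega_s^2.$$
Multiplying by $r^{T-t}$ completes the proof. ∎

### 4.3 Proof of Theorem 1

**Upper bounds.** If $\theta=0$, take $T=\lceil\alpha(\log n+3\log\log n)\rceil$. Propositions 10 and 11, with $B=(\log n)^C$, give the upper bound in (a).

For $\theta>0$, put $S_t=t/\alpha-2N_t\log(1/\rho)$. This is a random walk with bounded increments and drift $1/\alpha-1/\beta$, and
$$\log\Lambda=\log n-T/\alpha+\max_{u\le t\le T}(S_t-S_u).$$

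*Case $\beta<\alpha$.* Use the same $T$. The drift is negative, so Hoeffding's inequality and a union bound over pairs show that the maximum is at most $C\log\log n$ w.h.p. Again $B=(\log n)^C$ suffices, which gives the upper bound in (a).

*Case $\beta=\alpha$.* Use the same $T$. By Kolmogorov's inequality, the maximum is at most $C_\varepsilon\sqrt{\log n}$ with probability at least $1-\varepsilon/2$. Taking $B=\exp(2C_\varepsilon\sqrt{\log n})$ gives $t_{\rm mix}(\varepsilon)\le\alpha\log n+O_\varepsilon(\sqrt{\log n})$.

*Case $\beta>\alpha$.* Let
$$t_*=\big\lfloor\beta\log n+s\sqrt{(q-1)\beta\log n}\big\rfloor,\qquad T=t_*-\lceil C'\log\log n\rceil,$$
with $C'$ large. The drift is positive, so $\max_{u\le T}(-S_u)$ and $\max_{t\le T}(S_t-S_T)$ are tight. Hence w.h.p. $\Lambda\le n\rho^{2N_T}\log n$. This is at most $\log n$ when $N_T\ge a\beta\log n$. The two propositions and the central limit theorem give
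$$d_n(t_*)\le\mathbb P(N_T<a\beta\log n)+o(1)=\Phi(-s)+o(1).$$

**Lower bound from small components.** Start from $\lfloor n/3\rfloor$ disjoint triangles, with any remaining vertices isolated. Under $\mu$, the probability that at least one of these particular triangles is present is at most $np^3=o(1)$. Each triangle independently survives $t$ steps with probability $r^t$. Therefore
$$d_n(t)\ge1-(1-r^t)^{\lfloor n/3\rfloor}-o(1),$$
and $t_{\rm mix}(\varepsilon)\ge\alpha\log n-C_\varepsilon$.

**Lower bound from the giant.** Let $\beta>\alpha$ and start from a connected graph. Write $\phi^j$ for the $j$th iterate of $\phi$. We claim that w.h.p., for all $t\le t_*$,
$$L_2(X_t)\le m,\qquad|L_1(X_t)-n\phi^{N_t}(1)|\le C\sqrt n\log^2n.\tag{28}$$

Assume (28) at time $t$. By Hoeffding's inequality, the active mass outside the giant is within $\sqrt n\log^2n$ of its mean with probability $1-O(1/n)$. Note that $\phi^j(1)>\theta$ for all $j$.

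If the giant is inactive, then $K\le\kappa_-n+o(n)$ and Lemma 4(4) preserves (28). If it is active, then $K\ge\kappa_+n-o(n)$, and Lemma 4 gives
$$L_2(X_{t+1})\le m,\qquad|L_1(X_{t+1})-n\phi(L_1(X_t)/n)|\le3\sqrt n\log^2n.$$
These statements fail with probability $O(1/n)$. The map $\phi$ is a strict contraction on $[\theta-\varepsilon,1]$ for small $\varepsilon$. So (28) follows by induction when $C$ is large.

The positive numbers $\phi^j(1)-\theta$ decay geometrically, and their successive ratios are $\rho(1+O(\phi^j(1)-\theta))$. Hence $\phi^j(1)-\theta\ge c\rho^j$.

If $N_{t_*}\le a\beta\log n-C'\log\log n$ with $C'$ large, then (28) gives $L_1(X_{t_*})-\theta n\ge\sqrt n\log n$. This event has $\mu$-probability $o(1)$, because $\mathbb E_\mu V\le C$. Therefore
$$d_n(t_*)\ge\mathbb P\big(N_{t_*}\le a\beta\log n-C'\log\log n\big)-o(1)=\Phi(-s)-o(1).$$
This proves (b) and completes the proof of Theorem 1. ∎

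## References

[B] A. Blanca, *Random-cluster dynamics*, PhD thesis, UC Berkeley, 2016.

[BCLM] F. Barthe, D. Cordero-Erausquin, M. Ledoux, B. Maurey, Correlation and Brascamp–Lieb inequalities for Markov semigroups, *IMRN*, 2011.

[BCPSV] A. Blanca, P. Caputo, D. Parisi, A. Sinclair, E. Vigoda, Entropy decay in the Swendsen–Wang dynamics on $\mathbb Z^d$, *Ann. Appl. Probab.*, 2022.

[BGJ] B. Bollobás, G. Grimmett, S. Janson, The random-cluster model on the complete graph, *Probab. Theory Related Fields*, 1996.

[BGZ] A. Blanca, R. Gheissari, X. Zhang, Mean-field Potts and random-cluster dynamics from high-entropy initializations, arXiv:2404.13014.

[BS] A. Blanca, A. Sinclair, Dynamics for the mean-field random-cluster model, arXiv:1412.6180.

[BSo] A. Blanca, Z. Song, Cutoff for the Swendsen–Wang dynamics on the complete graph, FSTTCS 2025, arXiv:2507.20482.

[BSZ] A. Blanca, A. Sinclair, X. Zhang, The critical mean-field Chayes–Machta dynamics, arXiv:2102.03004.

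[CS] P. Caputo, J. Salez, Entropy factorization via curvature, arXiv:2407.13457.

[GLP] R. Gheissari, E. Lubetzky, Y. Peres, Exponentially slow mixing in the mean-field Swendsen–Wang dynamics, arXiv:1702.05797.

[GŠV] A. Galanis, D. Štefankovič, E. Vigoda, Swendsen–Wang algorithm on the mean-field Potts model, arXiv:1502.06593.

[L] V. Limic, The eternal multiplicative coalescent encoding via excursions of Lévy-type processes, *Bernoulli*, 2019.

[LNNP] Y. Long, A. Nachmias, W. Ning, Y. Peres, A power law of order 1/4 for critical mean field Swendsen–Wang dynamics, *Mem. Amer. Math. Soc.*, 2014.

[Y] Y. Yu, Monotonic convergence in an information-theoretic law of small numbers, *IEEE Trans. Inform. Theory*, 2009.
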